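# Precise relations between quark masses and mixings in Abelian family symmetry and unification models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the relations between quark masses and mixings that an Abelian family symmetry can predict independently of its $O(1)$ coefficients. The charges, the number of flavons and the texture zeros are arbitrary. We assume hierarchical masses and mixings and a non-degenerate unitarity triangle. Without unification we prove that there is no such relation. With the symmetric up quark Yukawa matrix of $SU(5)$, every model that has such a relation obeys one of ten, and the Gatto-Sartori-Tonin relation is not among them. Barring large threshold corrections, nine of the ten disagree with the data. The remaining one gives $m_c/m_t$ in terms of $m_s/m_b$ and the CKM matrix, and is compatible with the data. If both Yukawa matrices are symmetric this relation is lost, and the Gatto-Sartori-Tonin relation becomes available. The three classes of models therefore differ quantitatively in what they can predict.

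## 1 Introduction

The Standard Model accommodates six quark masses and four mixing parameters without explaining them. In the Froggatt-Nielsen approach [1] their hierarchies come from a broken Abelian family symmetry, whose anomalies may be cancelled by the Green-Schwarz mechanism [2]. The symmetry fixes the order of magnitude of each Yukawa coupling but leaves its coefficient free, which makes rival models hard to tell apart.

Kane, King, Peddie and Velasco-Sevilla [3] studied this problem for $U(1)$ models with and without $SU(5)$ unification. They sorted the models according to the Gatto-Sartori-Tonin (GST) relation $|V_{us}|\approx\sqrt{m_d/m_s}$ [4], fitted five examples and an $SU(3)$ texture, and found that the fits could not decide between the possibilities. Much larger surveys have since been made [5,6], including a Bayesian comparison of charges up to $\pm10$, and many assignments remain viable.

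A sharper test is whether a model predicts an equality from which the coefficients drop out. Leurer, Nir and Seiberg [7] remarked that the GST equality is difficult to obtain from an Abelian symmetry, but showed that zeros can lead to other nearly exact relations. Many relations are known for symmetric textures [8,9]. The closest earlier work is the numerical survey of exact zeros by Ludl and Grimus [10], who took both matrices general or both symmetric and found no viable predictive general texture. More recently all textures with nine entries have been scanned, with predictions obtained by fixing the CP phase [11]. These surveys cover neither arbitrary powers of the expansion parameter nor the $SU(5)$ situation, in which only one matrix is symmetric.

Here we solve the problem analytically for arbitrary powers, and hence for all charges at once. We find no relation in non-unified models and a list of ten in $SU(5)$. The data select from this list

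$$
\frac{m_c}{m_t}\approx\left|V_{cb}^*+\frac{m_s^2}{m_b^2}\,\frac{V_{us}V_{cs}^*}{V_{ub}}\right|^2 . \tag{1}
$$

To our knowledge both the classification and Eq. (1) are new.

Section 2 defines the models and introduces a convenient parameterization. Sections 3, 4 and 5 treat the non-unified, $SU(5)$ and fully symmetric cases. In Section 6 we compare with experiment, derive the exact form of Eq. (1) and give $U(1)$ charges which enforce it. Section 7 contains our conclusions, and the diagonalization is carried out in Appendix A.

## 2 Abelian textures and precise relations

### 2.1 Classes of models

In a basis with canonical kinetic terms, with rows labelling the quark doublets, we take

$$
Y^f_{ij}=a^f_{ij}\,\epsilon^{\,n^f_{ij}},\qquad f=u,d . \tag{2}
$$

Each exponent is any real number, or infinite for a texture zero. Several flavons are included by writing their vevs as powers of $\epsilon$. The $a^f_{ij}$ are independent complex numbers, apart from the conditions which define three classes.

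- **Non-unified:** there is no condition. This includes models in which only the charges obey $SU(5)$ relations.
- **$SU(5)$:** $Y^u$ is symmetric, as for the coupling $\mathbf{10}\,\mathbf{10}\,\mathbf 5_H$.
- **Fully symmetric:** both $Y^u$ and $Y^d$ are symmetric.

All limits are $\epsilon\to0$ at generic coefficients, that is, outside a set of measure zero. We write $F\sim G$ for equal orders and $F\approx G$ for $F/G\to1$. A hat denotes the leading coefficient in $\epsilon$. It is useful to define

$$
\zeta=\frac{V_{ub}V_{cs}}{V_{us}V_{cb}},\quad
\rho=\frac{m_s^2}{m_b^2|V_{cb}|^2},\quad
A=\frac{m_c}{m_t|V_{cb}|^2},\quad
B=\frac{m_u}{m_c|V_{us}|^2},\quad
C=\frac{m_d}{m_s|V_{us}|^2}. \tag{3}
$$

We require a model to reproduce three qualitative features of the data:

(a) $0<m_1\ll m_2\ll m_3$ in both sectors.

(b) $|V_{ij}|\sim\epsilon^{g_i-g_j}$ for $i<j$, for some $g_1>g_2>g_3=0$, and the limit of $\zeta$ is not real.

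(c) $m_1/m_2\ll|V_{us}|$ in both sectors.

Condition (b) says that the mixing is small and that the unitarity triangle, whose measured sides are $1:0.91:0.39$, does not collapse. The five $U(1)$ models fitted in [3] satisfy (a)–(c).

A *precise relation* is a non-trivial polynomial equation, valid for all generic coefficients, among ten real numbers: the leading coefficients of the six masses, $|V_{us}|$ and $|V_{cb}|$, and the real and imaginary parts of the limit of $\zeta$. We call a set of quantities *free* if their leading coefficients fill an open set.

### 2.2 A triangular parameterization

Triangular factors are well suited to hierarchical matrices [12]. In each sector write $H=YY^\dagger=LDL^\dagger$, with $D$ diagonal and $L$ upper triangular with unit diagonal. Let $E=\mathrm{diag}(\epsilon^{g_i})$. Appendix A shows that, after relabelling the doublets, $D_i\approx m_i^2$ and

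$$
E^{-1}L^fE\to\mathcal L^f=\begin{pmatrix}1&x_f&z_f\\0&1&y_f\\0&0&1\end{pmatrix},
\qquad E^{-1}VE\to\mathcal V=(\mathcal L^u)^{-1}\mathcal L^d . \tag{4}
$$

No assumption is made about the right-handed mixing angles. We call an entry of $L$ *visible* if its limit in Eq. (4) is non-zero, and *hidden* otherwise.

## 3 The non-unified case

### 3.1 A general Yukawa matrix

We first find which constraints a single matrix can place on its masses and on $x,y,z$. Let $\Delta_r$ be the sum of the squared moduli of the $r\times r$ minors of the last $r$ rows of $Y$. Then

$$
D_3=\Delta_1,\quad D_2=\frac{\Delta_2}{\Delta_1},\quad D_1=\frac{\Delta_3}{\Delta_2},\qquad
L_{23}=\frac P{\Delta_1},\quad L_{13}=\frac Q{\Delta_1},\quad L_{12}=\frac R{\Delta_2}, \tag{5}
$$

where

$$
P=\sum_kY_{2k}Y^*_{3k},\quad Q=\sum_lY_{1l}Y^*_{3l},\quad
R=\sum_{k\ne l}\left(Y_{1l}Y^*_{2l}|Y_{3k}|^2-Y_{1l}Y^*_{3l}Y^*_{2k}Y_{3k}\right). \tag{6}
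$$

Distinct monomials do not cancel for generic coefficients, so each hatted polynomial is the sum of its terms of lowest order.

Now rescale $a_{ij}\to\tau^{w_{ij}}a_{ij}$, with generic real weights $w$, and let $\tau\to0$. One monomial then dominates each hatted polynomial. The rank of a Jacobian can only drop in such a limit. To prove that some of the polynomials are free, it is therefore enough to find one $w$ for which their dominant monomials are independent.

Regard $Y_{ij}$ as an edge joining row $i$ to column $j$, as in the link diagrams of [11]. To a monomial attach the set of edges that occur in it an odd number of times, counting $Y$ and $Y^*$ together. The exponents of its modulus and those of its phase both reduce to this set modulo 2. Monomials whose edge sets are linearly independent modulo 2 thus have independent moduli and independent phases. We test this using the *end points* of an edge set, meaning the vertices that it meets an odd number of times.

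The dominant terms of $\hat\Delta_1,\hat\Delta_2,\hat\Delta_3$ are the squared moduli of some $Y_{3j}$, some $Y_{2j'}Y_{3j''}$ and one term of $\det Y$. We must have $j\in\{j',j''\}$, since otherwise $Y_{2j'}Y_{3j}$ would dominate $Y_{2j'}Y_{3j''}$. The column end points of these three monomials are $\{j\}$, $\{j',j''\}$ and $\{1,2,3\}$, which are independent modulo 2.

The monomials of $P,Q,R$ have no column end points, and their row end points are $\{2,3\}$, $\{1,3\}$ and $\{1,2\}$. The only possible dependence among the six edge sets is therefore that those of $P$, $Q$ and $R$ sum to zero. Hence *the three masses and any two of the $L_{ij}$ are always free.*

A constraint can only arise if all three $L_{ij}$ are visible and the sum vanishes for every generic $w$. Suppose this is so. If column $k$ dominates $P$ and column $l$ dominates $Q$, Eq. (6) shows that the dominant term of $R$ must be

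$$
-Y_{1l}Y^*_{3l}Y^*_{2k}Y_{3k}\quad\text{if }k\ne l,\qquad\quad
Y_{1l}Y^*_{2l}|Y_{3j}|^2\ \ (j\neq l)\quad\text{if }k=l. \tag{7}
$$

Let $\mathcal P$ and $\mathcal Q$ be the sets of columns appearing in $\hat P$ and $\hat Q$. Any pair $(k,l)\in\mathcal P\times\mathcal Q$ can be made dominant by enlarging $Y_{2k}$ and $Y_{1l}$. Any term of $\hat R$ can be made dominant by enlarging the entries it contains by a common factor. So every pair contributes a term (7) to $\hat R$, and every term of $\hat R$ arises in this way.

**Disjoint columns.** If $\mathcal P\cap\mathcal Q$ is empty, then $\hat R=-\hat Q\hat P^*$. By Eq. (5) this gives $x\,\hat m_2^2=-zy^*\hat m_3^2$.

**A common column.** Let $l\in\mathcal P\cap\mathcal Q$, and enlarge $Y_{3l}$ alone. Column $l$ then dominates $P$ and $Q$, so by Eq. (7) the dominant term of $\hat R$ does not contain $Y_{3l}$. Therefore no term of $\hat R$ contains it. Any other element of $\mathcal P$ or $\mathcal Q$ would supply such a term, so $\mathcal P=\mathcal Q=\{l\}$.

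Put $s^2=\sum_{j\ne l}|Y_{3j}|^2$ and $M=|Y_{2l}|s$. Then $R\approx Y_{1l}Y_{2l}^*s^2$ and

$$
\frac{L_{12}L_{23}}{L_{13}}\approx\frac{M^2}{\Delta_2}. \tag{8}
$$

All three entries are visible, so $\Delta_2\sim M^2$ and $|L_{12}|\sim|Y_{1l}/Y_{2l}|$. The products $Y_{2l}Y_{3j}$ contribute $M^2$ to $\Delta_2$. Suppose that another product $Y_{2k}Y_{3j}$, with $k\ne l$ and $j\ne k$, were also of order $M$. Let $k'$ be the column different from $k$ and $l$.

- If $j=k'$, then $|\det Y|\gtrsim|Y_{1l}|M$.
- If $j=l$, then $|Y_{3k}|\ll s$, since otherwise $Y_{1l}Y^*_{3l}Y^*_{2k}Y_{3k}$ would belong to $\hat R$. Hence $|Y_{3k'}|\sim s$, and $|\det Y|\gtrsim|Y_{1l}Y_{2k}Y_{3k'}|\sim|Y_{1l}|Ms/|Y_{3l}|$.

In either case

$$
\frac{m_1}{m_2}\approx\frac{|\det Y|\sqrt{\Delta_1}}{\Delta_2}\gtrsim\frac{|Y_{1l}|s}{M}\sim|L_{12}|\sim|V_{us}|,
$$

which contradicts (c). Therefore $\Delta_2\approx M^2$, and Eq. (8) gives $z=xy$.

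A general matrix thus has free masses and is of one of three types:

- **G0:** some of $x,y,z$ (possibly none) vanish, and the others are free.
- **G1:** $z=xy$, with $x,y$ free.
- **G2:** $x=-zy^*\,\hat m_3^2/\hat m_2^2$, with $y,z$ free.

In type G2 the first two rows are orthogonal at leading order, and $m_2/m_3\sim|V_{cb}|$.

### 3.2 Combining the up and down sectors

Eq. (4) reads $\mathcal L^d=\mathcal L^u\mathcal V$. Divide the $(1,2)$, $(2,3)$ and $(1,3)$ entries of all three matrices by $\mathcal V_{12}$, $\mathcal V_{23}$ and $\mathcal V_{12}\mathcal V_{23}$. Let $x,y,z$ now be the rescaled up-sector entries, and let the symbols of Eq. (3) stand for their limits. The down-sector entries become $1+x$, $1+y$ and $z+x+\zeta$. A down matrix of type G0 imposes a subset of

$$
(\mathrm X)\ \ x=-1,\qquad(\mathrm Y)\ \ y=-1,\qquad(\mathrm Z)\ \ z=-x-\zeta, \tag{9}
$$

while the other two types impose

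$$
(\mathrm{G1})\ \ z-xy=y+1-\zeta,\qquad
(\mathrm{G2})\ \ (1+y^*)(z+x+\zeta)=-\rho(1+x). \tag{10}
$$

For given $\zeta$ and $\rho$, let $\Sigma$ be the set of $(x,y,z)$ which satisfy the complex equations of both sectors.

Each type is a connected real-analytic manifold, of which a given model fills an open part. A polynomial relation that holds on this part holds on the whole manifold. We may therefore let the free variables take any values. In particular, types G1 and G2 both contain the type G0 with $x_f=z_f=0$. Since the masses are free, there is no precise relation if $\Sigma$ is non-empty for an open set of $\zeta$ and $\rho$.

Let the up matrix be of type G0.

- Eqs. (9) are inconsistent if (X) meets $x=0$ or (Y) meets $y=0$. They force $\zeta=0$ or $1$ if (Z) holds with $z=0$ and $x$ fixed. Otherwise they can be solved for any $\zeta$.
- (G1) can be solved for $z$ or $y$, unless $y=z=0$, which forces $\zeta=1$.
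- (G2) can be solved for any one variable that is present, unless $x=y=z=0$, which forces $\zeta=-\rho$.

Every exception violates (b). If instead only the down matrix is of type G0, we exchange the sectors, which sends $\zeta\to1-\zeta$. If neither is of type G0, we restrict the up sector to $x=z=0$ and solve Eq. (10) for $y$.

We conclude that **a non-unified model satisfying (a)–(c) has no precise relation.** This accounts for the numerical finding of [10] and extends it to arbitrary exponents.

## 4 The $SU(5)$ case

### 4.1 A symmetric Yukawa matrix

For a symmetric matrix write $Y=N\,\mathrm{diag}(p_1,p_2,p_3)\,N^T$, with $N$ upper triangular with unit diagonal. Put $(N_{12},N_{23},N_{13})=(\xi,\eta,\omega)$. By Appendix A, $|p_i|\approx m_i$, and $N$ may replace $L$ in Eq. (4). A zero can be given a very large finite exponent without changing any leading observable, so we take all entries to be non-zero. Then $p_3=Y_{33}$, $\eta=Y_{23}/p_3$, $\omega=Y_{13}/p_3$ and

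$$
p_2=Y_{22}-\eta^2p_3,\qquad
\xi p_2=Y_{12}-\eta\omega p_3,\qquad
p_1=Y_{11}-(\xi^2p_2+\omega^2p_3). \tag{11}
$$

Call $Y_{22}$, $Y_{12}$ or $Y_{11}$ *negligible* if it is much smaller than the quantity subtracted from it. If it is not negligible, its coefficient makes $p_2$, $\xi$ or $p_1$ free, given the preceding variables. A mass that depends on a hidden free variable can be adjusted without changing the visible mixing. With $r_{ij}=m_i/m_j$, we now show that the outcome is always one of the types in Table 1.

| Type | Conditions at leading order |
|---|---|
| S0 | none |
| S1 | $r_{23}=\lvert y\rvert^2$ |
| S2 | $r_{12}=\lvert x\rvert^2$ |
| S3 | $r_{13}=\lvert z\rvert^2$ |
| S4 | $r_{23}=\lvert y\rvert^2,\ \ r_{12}=\lvert x\rvert^2,\ \ z=0$ |
| S5 | $r_{23}=\lvert y\rvert^2,\ \ z=xy$ |
| S6 | $r_{23}=\lvert yz/x\rvert$ |
| S7 | $r_{23}=\lvert y\rvert^2,\ \ r_{13}=\lvert z^2-x^2y^2\rvert$ |
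| S8 | $r_{23}=\lvert yz/x\rvert,\ \ r_{13}=\lvert z(z-xy)\rvert$ |

*Table 1. Types of symmetric matrix, with powers of $\epsilon$ removed. In S0–S3, any of $x,y,z$ that does not appear in the condition may vanish identically. Everything else is free.*

We go through the possible sets of negligible entries.

1. **None.** This is S0.

2. **$Y_{22}$ only.** Here $r_{23}\approx|\eta|^2$. We obtain S1 if $\eta$ is visible, and S0 otherwise.

3. **$Y_{12}$ only.** We may take $\xi$ as free instead of $p_2$, so that $r_{23}\approx|\eta\omega/\xi|$. We obtain S6 if all three variables are visible, and S0 otherwise.

4. **$Y_{11}$ only.** Here $p_1\approx-(\xi^2p_2+\omega^2p_3)$. If the two terms are of the same order, the unobservable phase of $p_2$ adjusts $m_1$, giving S0. If one dominates, we obtain S2 or S3 when its mixing variable is visible, and S0 otherwise.

5. **$Y_{22}$ and $Y_{12}$, with or without $Y_{11}$.** Here $r_{23}\approx|\eta|^2$ and $\omega\approx\xi\eta$. The leading terms of $p_2,p_3,\xi,\eta,\omega$ depend only on the third column. Every term of $\det Y$ contains $Y_{11}$, $Y_{12}$ or $Y_{22}$, so $p_1$ is free. We obtain S5 if $\xi$ and $\eta$ are visible, S1 if only $\eta$ is, and S0 otherwise.

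6. **$Y_{22}$ and $Y_{11}$ only.** Now $\xi,\eta,\omega$ are free, with $\omega\lesssim\xi\eta$, $r_{23}\approx|\eta|^2$ and $r_{13}\approx|\omega^2-\xi^2\eta^2|$.
   - If $\omega\ll\xi\eta$, then $\omega$ is hidden and $r_{12}\approx|\xi|^2$. This is S4, S2, S1 or S0, according to which of $\xi,\eta$ are visible.
   - If $\omega\sim\xi\eta$ and $\omega$ is visible, so are $\xi$ and $\eta$, giving S7.
   - If $\omega\sim\xi\eta$ and $\omega$ is hidden, it adjusts $m_1$, leaving S1 or S0.

7. **$Y_{12}$ and $Y_{11}$ only.** Again $\xi,\eta,\omega$ are free, now with $\xi\eta\lesssim\omega$, $r_{23}\approx|\eta\omega/\xi|$ and $r_{13}\approx|\omega(\omega-\xi\eta)|$. If all three are visible we have S8. Otherwise at least one of $\xi,\eta$ is hidden.
   - If $\omega$ is visible, then $r_{13}\approx|\omega|^2$ and the hidden variable adjusts $m_2$, giving S3.
   - If $\omega$ is hidden too, one of the rescalings $(\xi,\omega)\to(t\xi,t\omega)$ or $(\eta,\omega)\to(\eta/t,t\omega)$ involves only hidden variables. It changes $m_1$ at fixed $m_2$. Since $m_2$ can also be adjusted, this is S0.

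### 4.2 The ten relations

We now combine an up matrix from Table 1 with a general down matrix. After the rescaling of Section 3.2, $r_{23}$, $r_{12}$ and $r_{13}$ become $A$, $B$ and $AB$. The complex equations in Table 1 are those of types G0 or G1, so $\Sigma$ is non-empty as before. A type with one mass condition gives a precise relation exactly when its right-hand side is constant on $\Sigma$. A type with two gives a relation exactly when the two right-hand sides are dependent on $\Sigma$.

For the latter we use a simple test. Let $F,G$ be non-constant rational functions of one complex variable. Their moduli are dependent only if $d\ln F/d\ln G$ is real, and hence constant. They are therefore independent if their sets of zeros and poles differ.

**S0.** There is no relation, by Section 3.2.

**S1, S2 and S3.** We need the cases in which a variable that does not vanish identically is fixed on $\Sigma$.

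- (X) and (Y) fix $x$ and $y$.
- (Z) fixes $x$ if $z=0$. It fixes $z$ if $x=0$ or if (X) holds.
- (G1) fixes $z$ if $y=0$, and fixes $y$ if $x=z=0$.
- (G2) fixes a variable only when the other two vanish.

The resulting values are

$$
y=-1,\ \ \zeta-1,\ \ -1-\frac{\rho}{\zeta^*};\qquad
x=-1,\ \ -\zeta,\ \ -\frac{\zeta+\rho}{1+\rho};\qquad
z=-\zeta,\ \ 1-\zeta,\ \ -\zeta-\rho. \tag{12}
$$

Inserting them in $A=|y|^2$, $B=|x|^2$ and $AB=|z|^2$ gives R1–R9 of Table 2.

**S4.** The conditions (Y), (X) and (Z) give R1, R4 and R5. With no down condition, $x$ and $y$ are independent. With (G1) we have $y=(\zeta-1)/(1+x)$, and with (G2) we have $y^*=-[(1+\rho)x+\zeta+\rho]/(x+\zeta)$. In both cases $|x|$ and $|y|$ are independent.

**S5.** The condition (Y) gives R1. Either (G1), or (X) together with (Z), gives $y=\zeta-1$ and hence R2. Otherwise $y$ is arbitrary. For (G2) this follows from the solution $x=-[\rho+\zeta(1+y^*)]/(\rho+|1+y|^2)$.

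**S7.** The condition (Y) gives R1. Every down type without (Y), including G1 and G2, contains the curve on which (X) and (Z) hold. On this curve $A=|y|^2$ and $AB=|(1-\zeta)^2-y^2|$ are independent.

**S6 and S8.** If (X), (Y) and (Z) all hold, then $A=|1-\zeta|$, which is R10. Every other down type contains a curve on which two of them hold. With $F=yz/x$ and $G=z(z-xy)$, these curves give

$$
\begin{aligned}
(\mathrm X),(\mathrm Y):&\quad F=z, &&G=z(z-1),\\
(\mathrm X),(\mathrm Z):&\quad F=-(1-\zeta)y, &&G=(1-\zeta)(1-\zeta+y),\\
(\mathrm Y),(\mathrm Z):&\quad F=z/(z+\zeta), &&G=-\zeta z .
\end{aligned}
$$

On each curve $|F|$ and $|G|$ are non-constant and independent, so there is no relation.

This exhausts the cases. **An $SU(5)$ model satisfying (a)–(c) either has no precise relation or obeys at least one of R1–R10.**

| | Relation | Non-zero $Y^u_{ij}$, $i\le j$ | Non-zero $Y^d_{ij}$ |
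|---|---|---|---|
| R1 | $A=1$ | 11, 23, 33 | 11, 12, 13, 22, 33 |
| R2 | $A=\lvert1-\zeta\rvert^2$ | 11, 23, 33 | 11, 13, 23, 32, 33 |
| R3 | $A=\lvert1+\rho/\zeta\rvert^2$ | 11, 23, 33 | 11, 12, 23, 32, 33 |
| R4 | $B=1$ | 12, 22, 33 | 11, 13, 22, 23, 33 |
| R5 | $B=\lvert\zeta\rvert^2$ | 12, 22, 33 | 11, 12, 22, 23, 33 |
| R6 | $B=\lvert\zeta+\rho\rvert^2/(1+\rho)^2$ | 12, 22, 33 | 11, 12, 23, 32, 33 |
| R7 | $AB=\lvert\zeta\rvert^2$ | 13, 22, 33 | 11, 12, 22, 23, 33 |
| R8 | $AB=\lvert1-\zeta\rvert^2$ | 13, 22, 33 | 11, 13, 23, 32, 33 |
| R9 | $AB=\lvert\zeta+\rho\rvert^2$ | 13, 22, 33 | 11, 12, 23, 32, 33 |
| R10 | $A=\lvert1-\zeta\rvert$ | 11, 13, 22, 23, 33 | 11, 22, 33 |

*Table 2. The $SU(5)$ relations, with one texture realizing each.*

All ten occur. For the entries listed in Table 2, take $Y^u_{ij}\sim\epsilon^{g_i+g_j}$, $Y^d_{i2}\sim Y^d_{i3}\sim\epsilon^{g_i}$ and $Y^d_{11}\sim\epsilon^{2g_1-g_2}$. Eqs. (5) and (11) then give the stated relation, with (a)–(c) satisfied. Some members of the list are familiar: R1 is due to Harvey, Ramond and Reiss [13], and R5 and R7 appear in [8–10]. R3 is Eq. (1).

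No condition on a general down matrix involves $m_d$. The GST relation is therefore never precise in a non-unified or $SU(5)$ model. The charges of the GST solutions in [3] give it in order of magnitude, but the equality has to be imposed on the coefficients.

## 5 The fully symmetric case and the GST relation

In this section we also assume $m_s/m_b\gg|V_{cb}|^2$ and $m_d/m_b\gg|V_{ub}|^2$. In the data the left-hand sides are larger by factors of about 10 and 70. Applying Table 1 to the down matrix then leaves only S0 and S2.

Type S0 coincides with G0, so it can only lead to those relations of Table 2 that do not contain $\rho$. Type S2 imposes a subset of (Y) and (Z), together with $C=|1+x|^2$. If $x$ is fixed on $\Sigma$, it equals $0$ or $-\zeta$, and we find respectively

$$
C=1,\qquad\qquad C=|1-\zeta|^2 . \tag{13}
$$

These are the GST relation and the known relation $|V_{td}/V_{ts}|^2\approx m_d/m_s$ [9].

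Otherwise we use $x$ as a coordinate on $\Sigma$. Up-sector conditions that involve a further free variable can be varied independently at fixed $x$. For S7 and S8 this follows from the test of Section 4.2. Each remaining condition is the modulus of a rational function of $x$. If one of these is constant, we have a relation of Table 2. If none is, their zeros and poles lie in $\{0,-\zeta,\infty\}$, so each is separately independent of $|1+x|$.

A new relation thus needs two remaining conditions. This happens only for S8 with (Y) and (Z), where

$$
|x|=\frac B{|\zeta|},\qquad|x+\zeta|=\frac{AB}{|\zeta|},\qquad C=|1+x|^2 . \tag{14}
$$

Eliminating $x$ gives one precise relation. By the triangle inequality it requires $B(1+A)\ge|\zeta|^2$.

Hence **a fully symmetric model with a precise relation obeys one of Eqs. (13), Eq. (14), or one of the seven relations of Table 2 that do not contain $\rho$.**

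## 6 Comparison with experiment

### 6.1 Inputs and running

The running parameters at $M_Z$ given in [14] have central values

$$
\frac{m_u}{m_c}=1.98\times10^{-3},\quad\frac{m_c}{m_t}=3.68\times10^{-3},\quad
\frac{m_d}{m_s}=0.0503,\quad\frac{m_s}{m_b}=0.01877,
$$

with $s_{12}=0.2251$, $s_{23}=0.04193$, $s_{13}=0.00370$ and $\delta=1.139$. At leading order these give

$$
\zeta=0.164-0.356\,i,\quad\rho=0.200,\quad A=2.09,\quad B=0.039,\quad C=0.99, \tag{15}
$$

with errors of a few per cent.

The relations hold at the scale of the family symmetry. Keep only the top Yukawa coupling $h_t$ in the flavour-dependent one-loop running, and put $I=\int h_t^2\,d\ln\mu/16\pi^2$. In the Standard Model $m_c/m_t$ scales as $e^{-3I/2}$, while $V_{cb}$, $V_{ub}$ and $m_s/m_b$ scale as $e^{3I/2}$. In the MSSM the corresponding factors are $e^{-3I}$ and $e^{-I}$. Of the quantities in Eq. (15) only $A$ therefore runs:

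$$
A=2.09\,e^{-\kappa},\qquad\kappa=\tfrac92I_{\rm SM}+I_{\rm MSSM}. \tag{16}
$$

A rough estimate is enough for our purpose. For superpartners at 3 TeV and moderate $\tan\beta$, mean values $h_t^2\simeq0.8$ below the threshold and $0.43$ above it give $\kappa\simeq0.16$ at the unification scale. Standard Model running throughout, with a mean $h_t^2\simeq0.4$, gives $\kappa\simeq0.37$. Table 3 uses this range.

| Relations | Left-hand side | Right-hand sides |
|---|---|---|
| R1, R2, **R3**, R10 | $A=1.45$–$1.8$ | $1,\ \ 0.83,\ \ \mathbf{1.69},\ \ 0.91$ |
| R4, R5, R6 | $B=0.039$ | $1,\ \ 0.154,\ \ 0.180$ |
| R7, R8, R9 | $AB=0.056$–$0.070$ | $0.154,\ \ 0.83,\ \ 0.26$ |
| Eqs. (13) | $C=0.99$ | $\mathbf 1,\ \ 0.83$ |
| Eq. (14) | $B(1+A)\le0.11$ | at least $0.154$ |

*Table 3. The relations at the unification scale. Entries in bold agree with the data.*

Among the $SU(5)$ relations only R3 is satisfied. R4–R6 fail by a factor of about four or more. The other six would need a threshold correction to $|V_{cb}|$ of at least 20%, which is possible only at large $\tan\beta$ [14]. In the fully symmetric case the GST relation holds to about 1%, whereas the second of Eqs. (13) misses by 17%.

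### 6.2 The surviving $SU(5)$ solution

Section 4.2 produces R3 in just one way: the up matrix is of type S1 with $x=z=0$, and the down matrix is of type G2. A simple representative, with eight moduli and one physical phase, is

$$
Y^u=\begin{pmatrix}u_{11}&0&0\\0&0&u_{23}\\0&u_{23}&u_{33}\end{pmatrix},\qquad
Y^d=\begin{pmatrix}d_{11}&d_{12}&0\\0&0&d_{23}\\0&d_{32}&d_{33}\end{pmatrix}. \tag{17}
$$

It is a close relative of the nearest-neighbour and modified Fritzsch textures [15].

For Eq. (17) the relation can be written without any expansion. Let $U$ diagonalize $H^u$, and put $K=V\,\mathrm{diag}(m_d^2,m_s^2,m_b^2)\,V^\dagger$, so that $H^d=UKU^\dagger$. The zero $Y^u_{22}=0$ gives $|U_{23}/U_{22}|^2=m_c/m_t$. The first two rows of $Y^d$ are orthogonal, so $K_{12}U^*_{22}+K_{13}U^*_{23}=0$. Therefore

$$
\frac{m_c}{m_t}=\left|\frac{\sum_{j=d,s,b}m_j^2\,V_{uj}V_{cj}^*}{\sum_{j=d,s,b}m_j^2\,V_{uj}V_{tj}^*}\right|^2 . \tag{18}
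$$

The right-hand side equals $1.67\,|V_{cb}|^2$. Adding the errors of [14] in quadrature, Eq. (18) requires

$$
\kappa=0.23\pm0.03 ,
$$

which lies inside the estimated range. Superpartners at 3 TeV fall short by about two standard deviations. Heavier superpartners, or a threshold correction of 3–4% to $|V_{cb}|$, would close the gap.

Eq. (5) also gives

$$
\left|\frac{d_{32}}{d_{33}}\right|\approx\frac{m_b|V_{ub}|}{m_s|V_{us}|}=0.88 .
$$

This link between $V_{ub}$ and right-handed mixing is known [16]. In $SU(5)$ such a lopsided matrix contributes a large atmospheric neutrino mixing angle [17]. Here it has been reached from the quark data alone.

### 6.3 $U(1)$ charges

Suppose, as in [3], that there is one $H_u$, that the top coupling needs no flavon, and that every allowed operator is present. The square of the flavon monomial in $Y^u_{23}$ then has the right charges to appear in $Y^u_{22}$. So $Y^u_{22}$ is not negligible, and R3 is impossible. Subject to (a)–(c) and the threshold caveat above, no choice of charges in this minimal framework gives a non-unified or $SU(5)$ model with a successful precise relation.

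Zeros can instead be enforced with several Higgs multiplets [18]. In supersymmetric $SU(5)$ give the three $\mathbf{10}$'s the charges $(0,-1,1)$ and the three $\bar{\mathbf5}$'s the charges $(1,-2,0)$. The matter bilinears then have charges

$$
\mathbf{10}_i\mathbf{10}_j:\ \begin{pmatrix}0&-1&1\\-1&-2&0\\1&0&2\end{pmatrix},\qquad
\mathbf{10}_i\bar{\mathbf5}_j:\ \begin{pmatrix}1&-2&0\\0&-3&-1\\2&-1&1\end{pmatrix}.
$$

Take Higgs $\mathbf5$'s of charges $0,-2,3$ and Higgs $\bar{\mathbf5}$'s of charges $-1,1,2$, with the light doublets being mixtures of them once the $U(1)$ is broken. The renormalizable couplings give exactly Eq. (17).

All fields form complete $SU(5)$ multiplets. The mixed anomalies with the Standard Model are therefore in the Green-Schwarz ratio, and the $U(1)^2\,U(1)_Y$ anomaly vanishes. This example shows that Eq. (18) can follow from small integer charges. It does not explain the sizes of the non-zero entries, the charged lepton masses or doublet-triplet splitting.

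## 7 Conclusions

We have compared Abelian family symmetry models through the equalities they can predict, for all charges at once. Non-unified models predict none. $SU(5)$ models lead to ten candidates, of which only Eq. (1) is compatible with the data in the absence of large threshold corrections. Fully symmetric models cannot give Eq. (1), but they alone among the three classes can give the GST relation. Fits of the coefficients, such as those of [3], do not reveal this distinction.

The classification is at leading order in $\epsilon$ and rests on conditions (a)–(c), with two further hierarchies in Section 5. It does not cover models with $|V_{ub}|$ parametrically different from $|V_{us}V_{cb}|$, inequalities, relations involving leptons, or coefficients correlated by further structure such as non-Abelian symmetries or fixed CP phases. A model with no precise relation is not excluded, but it must treat both successful relations as accidents. Our estimate of the running is rough. A two-loop analysis with a specified superpartner spectrum would test Eq. (18) at the present experimental accuracy of about 3%.

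## Appendix A: Diagonalization of the Yukawa matrices

Write $H^f=U^f\mathrm{diag}(m_i^2)\,U^{f\dagger}$ and $V=U^{u\dagger}U^d$. The complex conjugate convention for $V$ changes none of our relations. By (b) and unitarity, $V_{ij}=O(\epsilon^{|g_i-g_j|})$ for all $i,j$.

Multiply the rows of $Y^d$ by phases $T_k$, and also its columns if it is symmetric. This is a change of coefficients, and for almost all $T$ they remain generic. It turns $V_{ij}$ into $\sum_kT_kU^{u*}_{ki}U^d_{kj}$. Using three linearly independent choices of $T$, we find for each $k$ separately

$$
U^{u*}_{ki}U^d_{kj}=O(\epsilon^{|g_i-g_j|}). \tag{19}
$$

For each $k$ choose $i$ with $|U^u_{ki}|\ge1/\sqrt3$. Eq. (19) gives $U^d_{kj}=O(\epsilon^{|g_i-g_j|})$, so $|U^d_{ki}|\to1$, and the same bound follows for $U^u_{kj}$. By unitarity $k\mapsto i$ is a permutation. It is fixed by the exponents, since $i=3$ belongs to the largest $H_{kk}$ and $i=1$ to the largest $(H^{-1})_{kk}$. After relabelling the rows and choosing $U_{ii}>0$, both sectors have $U_{ij}=O(\epsilon^{|g_i-g_j|})$ and $U_{ii}\to1$.

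Inserting these bounds in the spectral sums for $H$ and $H^{-1}$, and using (a), gives

$$
L_{i3}=\frac{H_{i3}}{H_{33}}=U_{i3}+o(\epsilon^{g_i}),\qquad
L_{12}=-\frac{(H^{-1})_{12}}{(H^{-1})_{11}}=-U^*_{21}+o(\epsilon^{g_1-g_2}). \tag{20}
$$

Orthogonality of the first two columns of $U$ allows us to replace $-U_{21}^*$ by $U_{12}$ to the same accuracy. Likewise $D_3=H_{33}\approx m_3^2$ and $1/D_1=(H^{-1})_{11}\approx1/m_1^2$, and the determinant gives $D_2\approx m_2^2$.

The entries of $E^{-1}UE$ below the diagonal tend to zero. By Eq. (20), $E^{-1}UE$ and $E^{-1}LE$ therefore have the same limit. This limit exists because the entries of the latter are bounded ratios of finite sums of powers of $\epsilon$. Since $V=(U^u)^{-1}U^d$, Eq. (4) follows.

A symmetric matrix with distinct masses has the form $Y=U\,\mathrm{diag}(m_ke^{i\phi_k})\,U^T$. The same estimates apply to $N_{i3}=Y_{i3}/Y_{33}$, $N_{12}=-(Y^{-1})_{12}/(Y^{-1})_{11}$, $p_3=Y_{33}$ and $1/p_1=(Y^{-1})_{11}$. They show that $|p_i|\approx m_i$ and $E^{-1}NE\to\mathcal L$.
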